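\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\numberwithin{equation}{section}
\numberwithin{thm}{section}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\cH{{\mathcal{H}}}
\def\cK{{\mathcal{K}}}
\def\cD{{\mathcal{D}}}
\def\l{\lambda}
\def\L{\Lambda}
\def\G{\Gamma}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Shannon sampling on nilpotent Lie groups]{Shannon Sampling on Nilpotent Lie Groups and the Sign of the Pfaffian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which simply connected nilpotent Lie groups $G$ with a lattice admit a periodic Shannon sampling theorem, that is, a left-invariant subspace of $L^2(G)$ with an orthogonal basis of reproducing kernels indexed by a periodic set. If $G$ has no irreducible representation that is square integrable modulo the center, then every lattice carries such a basis for a band-limited space. Otherwise the Plancherel density is the absolute value of a polynomial $P$ on the dual of the center, and a band-limited space of this kind exists if and only if no nonzero linear combination $Q$ of proper derivatives of $P$ satisfies $QP\ge0$. If band-limitation is dropped and the set need only be periodic along the center, a space exists if and only if either this condition holds or $\{|P|\le 1\}$ has infinite measure. In particular, among the Heisenberg groups only the one of dimension three has a periodic Shannon theorem. We also show that every lattice has a band-limited sampling space, which answers a problem of Oussa.
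\end{abstract}

\maketitle

{\footnotesize
Keywords and phrases: \textit{Sampling, interpolation, nilpotent Lie group, Pfaffian, tiling, von Neumann dimension}}

\section{introduction}\label{intro}

The Shannon sampling theorem provides a translation-invariant subspace of $L^2(\R)$ on which restriction to $\Z$ is a unitary map onto $\ell^2(\Z)$. Kluv\'anek \cite{K} extended it to lattices in locally compact abelian groups. For a nilpotent Lie group $G$, sampling inequalities on sufficiently dense sets are proved in \cite{P} (in the stratified case) and in \cite{FG}, but exact sampling has been understood only for special classes of groups. In \cite[Chapter 6]{F}, F\"uhr describes the left-invariant spaces on the three-dimensional Heisenberg group that can be sampled isometrically on a lattice. Currey and Mayeli \cite{CM2}, using the Gabor fields of \cite{CM1}, find such a space with the interpolation property, meaning that restriction is also surjective. Oussa gives sufficient conditions for sampling and for interpolation on certain two-step groups in \cite{O1} and on certain metabelian groups in \cite{O2}. These papers leave two problems open. The first, \cite[Problem 1]{O2}, asks which nilpotent groups have a lattice with a band-limited sampling space. The second, which is the subject of \cite{O1}, asks which of them have a sampling space with the interpolation property. We call such a space a Shannon space.

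In this paper we answer the first problem. We answer the second for all groups that contain a lattice and for sampling sets that are invariant under a lattice of the center $Z$. This class of sets contains the lattices of $G$, the finite unions of their cosets, and the grids used in \cite{CM1, CM2, O1}. Sets with no central periodicity are not considered here. We attach to an invariant space a density $M$ on the dual of $Z$ and show that the existence of a Shannon space is a tiling problem for $M$. When $G$ has square integrable representations modulo $Z$, the function $M$ must be an integer multiple of $|P|$ at each point, where $P$ is the Pfaffian of Moore and Wolf \cite{MW}. The main point is that the solvability of this integer tiling problem is decided by the real geometry of $P$.

Section \ref{prelim} contains the Plancherel theory and two lemmas on von Neumann algebras. In Section \ref{tilings} we prove that the tiling condition is necessary and sufficient (Propositions \ref{necessary} and \ref{sufficient}). The use of von Neumann dimension in such questions is due to Rieffel \cite{R} and Bekka \cite{B}. When the sampling set is a subgroup, the tiling criterion can also be derived from Bekka's formula for the center-valued dimension, but we need it for sets that are not subgroups. We deduce that every lattice has a band-limited sampling space, and that it has a band-limited Shannon space whenever $G$ has no square integrable representations modulo $Z$ (Theorem \ref{lattices}).

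In Section \ref{sign} we solve the tiling problem for the remaining groups. We say that $P$ is balanced if no nonzero linear combination $Q$ of its derivatives of positive order satisfies $QP\ge 0$. A band-limited Shannon space exists if and only if $P$ is balanced, and the sampling set can then be taken to be a periodic subset of any given lattice. For periodic sets, allowing Riesz bases in place of orthogonal bases gives no further groups (Theorem \ref{bandlimited}). Without band-limitation, a Shannon space exists if and only if $P$ is balanced or $\{|P|\le1\}$ has infinite measure (Theorem \ref{general}). Whether a prescribed lattice is itself the sampling set of a Shannon space is a finer, arithmetic question. Theorem \ref{lattices} gives an exact criterion, which we turn into an explicit list when $\dim G/Z\le 4$; this settles all lattices in groups of dimension at most six. We do not have such a list in general.

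\section{preliminaries}\label{prelim}

Throughout, $G$ is a connected, simply connected, non-abelian nilpotent Lie group with center $Z$, and $\G$ is a lattice in $G$. We use the following facts from \cite[Chapter 5]{CG}. Every lattice of $G$ is finitely generated and meets $Z$ in a lattice of $Z$, and an automorphism of $G$ that fixes a lattice pointwise is trivial. There is a strong Malcev basis $X_1,\dots,X_\nu$ of the Lie algebra, with rational structure constants, such that $X_1,\dots,X_d$ span the center and $\G=\exp(\Z X_1)\cdots\exp(\Z X_\nu)$. We fix such a basis and use it to normalize Haar measure and to identify $Z$ with $\R^d$. Then $\G$ has covolume one and $\G\cap Z=\Z^d$. The dual of a lattice $L\subset\R^d$ is denoted by $L^*$.

The Plancherel theorem takes the following form \cite[Sections 3.1 and 4.3]{CG}. There is a set $\mathbf e\subset\{d+1,\dots,\nu\}$ of $2n$ indices, $n\ge1$, such that almost all irreducible representations are parametrized by a Zariski open subset of the space of functionals $\ell$ vanishing on $X_j$ for $j\in\mathbf e$. Write such a functional as $\ell=(\l,w)\in\R^d\times\R^r$, where $r=\nu-d-2n$ and $\l$ is its restriction to the center. The corresponding representation is infinite dimensional with central character $e^{2\pi i\l\cdot z}$, and the Plancherel measure is $|P(\l,w)|\,d\l\,dw$, where
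$$
P(\ell)=\operatorname{Pf}\bigl(\ell([X_i,X_j])\bigr)_{i,j\in\mathbf e}.
$$
This is a nonzero homogeneous polynomial of degree $n$ with rational coefficients.

By \cite{MW}, $r=0$ if and only if $G$ has an irreducible representation that is square integrable modulo $Z$. In that case $P$ is a polynomial on $\R^d$, and another choice of basis or of lattice changes it only by a linear substitution and a constant factor. It is also shown in \cite{MW} that when $r=0$, $k\in\Z^d$ and $P(k)\ne0$, the number $|P(k)|$ is the multiplicity in $L^2(G/\G)$ of the representation with parameter $k$. Thus $P$ takes integer values on $\Z^d$.

Put $T_xf=f(x^{-1}\cdot)$. For a Borel set $B\subset\R^d$, let $E_B$ be the spectral projection of the unitary group $\{T_z\}_{z\in Z}$, so that $T_z=\int e^{2\pi i\l\cdot z}\,dE(\l)$. A closed left-invariant subspace $\cH$ of $L^2(G)$ corresponds under the group Fourier transform to a measurable field of projections. Its rank $m(\l,w)$ is the \emph{multiplicity function} of $\cH$. It depends only on the equivalence class of the representation of $G$ on $\cH$, and every measurable function with values in $\{0,1,2,\dots\}$ occurs. We define the \emph{central density} of $\cH$ by
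$$
M(\l)=\int_{\R^r}m(\l,w)\,|P(\l,w)|\,dw .
$$
When $r=0$ this means $M=m|P|$. We call $\cH$ \emph{band-limited} if $m$ vanishes outside a bounded set, \emph{multiplicity-free} if $m\le1$, and \emph{admissible} if $0<\int M<\infty$.

A nonzero space $\cH$ is admissible if and only if it consists of continuous functions and has bounded point evaluations (see \cite[Theorem 4.22]{F} and \cite{CM2}). There is then a \emph{kernel} $S\in\cH$ such that the projection $p$ onto $\cH$ is given by $pf(x)=\langle f,T_xS\rangle$. The Fourier transform of $S$ is the field of projections. Hence $E_B\cH$ has kernel $E_BS$, and
\begin{equation}\label{kernel}
\|E_BS\|^2=\int_BM(\l)\,d\l,\qquad \langle T_zS,S\rangle=\int_{\R^d}M(\l)e^{2\pi i\l\cdot z}\,d\l\quad(z\in Z).
\end{equation}

Now let $K$ be either a lattice of $G$ with counting measure, or the closed subgroup $\G Z$ with the Haar measure that restricts to Lebesgue measure on the open subgroup $Z$. Choose a Borel set $F$ of representatives for $K\backslash G$ and write Haar measure on $G=KF$ as $dk\,dy$. The measure of $F$ is the covolume $v(K)$, and $v(\G Z)=v(\G)=1$. An orthonormal basis $\{\phi_i\}$ of $L^2(F)$ identifies $L^2(G)$, as a representation of $K$, with a direct sum of copies of $L^2(K)$.

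Since $K$ is unimodular, the commutant of left translation on $L^2(K)$ has a faithful normal semifinite trace $\tau_K$ such that $\tau_K(X^*X)=\|\eta\|^2$ whenever $X$ is a bounded operator of the form $Xf(k)=\langle f,T_k\eta\rangle$ (see \cite[Section 13.10]{D}). On the commutant of a direct sum of copies of $L^2(K)$ we use the trace $\tau=\tau_K\otimes\operatorname{Tr}$. Projections onto equivalent subrepresentations have the same trace.

\begin{lemma}\label{trace}
Let $p$ be the projection onto an admissible space with central density $M$. Then $\tau(E_Bp)=v(K)\int_BM$ for every Borel set $B\subset\R^d$.
\end{lemma}

\begin{proof}
Put $\eta_i=\int_F\phi_i(y)T_yS\,dy$. The $i$th component of $pf$ is
$$
k\mapsto\int_F\langle f,T_{ky}S\rangle\overline{\phi_i(y)}\,dy=\langle f,T_k\eta_i\rangle .
$$
So if $\eta_{ij}\in L^2(K)$ are the components of $\eta_i$, the matrix entries of $p$ are the operators $p_{ij}h(k)=\langle h,T_k\eta_{ij}\rangle$. By Parseval's identity,
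$$
\tau(p)=\sum_{i,j}\tau_K(p_{ij}^*p_{ij})=\sum_i\|\eta_i\|^2=\int_F\|T_yS\|^2\,dy=v(K)\|S\|^2 .
$$
The same computation applies to $E_Bp$ and $E_BS$, and (\ref{kernel}) gives the result.
\end{proof}

\begin{lemma}\label{comparison}
Let $K=\G Z$, and let $p$ and $q$ be projections onto $K$-invariant subspaces of a direct sum of copies of $L^2(K)$. If $\tau(E_Bp)=\tau(E_Bq)<\infty$ for every Borel set $B$, then the representations of $K$ on the two subspaces are unitarily equivalent.
\end{lemma}

\begin{proof}
We first show that every central projection of the commutant is of the form $E_B$. It is enough to do this for one copy of $L^2(K)$, where a central operator $X$ commutes with both left and right translations. Let $u\in L^2(Z)\subset L^2(K)$. Since $u$ is invariant under conjugation, so is $\xi=Xu$. Fix $k\in K\setminus Z$.

If the conjugacy class of $kZ$ in $K/Z$ is infinite, then $\xi$ has the same norm on infinitely many cosets of $Z$, so it vanishes on $kZ$. If the class is finite, then $\{g\in\G: gkg^{-1}\in kZ\}$ has finite index in $\G$ and is a lattice in $G$. As $k$ is not central, this lattice contains some $g$ with $gkg^{-1}=kz$ for a nontrivial $z\in Z$. The square integrable function $z'\mapsto\xi(kz')$ on $\R^d$ then has the nonzero period $z$, and again $\xi$ vanishes on $kZ$.

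Thus $X$ preserves $L^2(Z)$, and it acts there as a Fourier multiplier $b$. The operators $X$ and $\int b\,dE$ commute with left translations and agree on $L^2(Z)$, whose translates span $L^2(K)$. So they are equal, which proves the assertion.

By the comparability theorem \cite[Theorem V.1.8]{T}, there is now a set $B$ such that $E_Bp$ is equivalent to a subprojection of $E_Bq$, and $(1-E_B)q$ is equivalent to a subprojection of $(1-E_B)p$. In both cases the traces are equal and finite. Since $\tau$ is faithful, neither subprojection is proper, and $p$ is equivalent to $q$.
\end{proof}

\section{Tilings, sampling spaces, and Shannon spaces}\label{tilings}

\begin{definition}
Let $\Sigma$ be a discrete subset of $G$, let $\cH$ be an admissible space, and consider the restriction map $f\mapsto f|_\Sigma$. We say that $\cH$ is a sampling space for $\Sigma$ if this map is a positive multiple of an isometry into $\ell^2(\Sigma)$, and a Shannon space for $\Sigma$ if it is also surjective. We say that $\Sigma$ is complete interpolating for $\cH$ if the map is a bounded bijection onto $\ell^2(\Sigma)$.
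\end{definition}

The three conditions say that $\{T_\sigma S\}_{\sigma\in\Sigma}$ is, respectively, a tight frame, an orthogonal basis, or a Riesz basis for $\cH$. In a Shannon space every function has the orthogonal expansion
$$
f(x)=\sum_{\sigma\in\Sigma}f(\sigma)\,\frac{S(\sigma^{-1}x)}{\|S\|^2}.
$$
A discrete set $\Sigma$ is \emph{centrally periodic} if $\Sigma L=\Sigma$ for some lattice $L$ of $Z$. It is \emph{periodic} if it is a finite union of cosets $\G_0x$ of some lattice $\G_0$ of $G$, and \emph{$\G$-periodic} if $\G_0$ can be taken of finite index in $\G$. Periodic sets are centrally periodic.

\begin{prop}\label{necessary}
Let $\cH$ be an admissible space with central density $M$. Suppose that either

\vspace{.1in}\noindent
(a) $\cH$ is a Shannon space for a set $\Sigma=\Sigma L$, where $L$ is a lattice of $Z$, or

\vspace{.1in}\noindent
(b) a finite union $\Sigma$ of cosets $\G_0x$ of a lattice $\G_0$ is complete interpolating for $\cH$, and $L=\G_0\cap Z$.

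\vspace{.1in}\noindent
Then there is a constant $c>0$ such that
\begin{equation}\label{tiling}
\sum_{k\in L^*}M(\l+k)=c\qquad\text{for a.e. }\l .
\end{equation}
If $\Sigma=\G_0=\G$ in (b), then $c=1$.
\end{prop}

\begin{proof}
In case (a) we have $\langle T_lS,S\rangle=\langle T_{\sigma l}S,T_\sigma S\rangle=0$ for $\sigma\in\Sigma$ and every nontrivial $l\in L$. By (\ref{kernel}), the left side of (\ref{tiling}) is an integrable function on $\R^d/L^*$ whose nonconstant Fourier coefficients vanish. So it is constant, and the constant is positive since $\int M>0$.

In case (b), let $N$ be the number of cosets. Restriction is an invertible intertwining operator from $\cH$ to $N$ copies of $\ell^2(\G_0)$, and its polar decomposition gives a unitary one. Let $\Omega$ be a fundamental domain for $L^*$ and let $B$ be an $L^*$-periodic Borel set. Then $E_B$ is a spectral projection for the action of $L$. The corresponding projection on $\ell^2(\G_0)$ has trace $|B\cap\Omega|/|\Omega|$. By Lemma \ref{trace},
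$$
v(\G_0)\int_{B\cap\Omega}\ \sum_{k\in L^*}M(\l+k)\,d\l=N\,\frac{|B\cap\Omega|}{|\Omega|}.
$$
Since $B$ is arbitrary, (\ref{tiling}) holds with $c=N/(v(\G_0)|\Omega|)$.
\end{proof}

For the converse we use the following sets.

\begin{definition}
Let $L$ be a lattice of $Z$. A subset $\Sigma$ of $\G Z$ is an $L$-grid if it meets each coset of $Z$ in $\G Z$ in exactly one coset of $L$, and $\Sigma a=\Sigma$ for some $a\in\G\setminus Z$.
\end{definition}

\begin{eg}\label{grids}
The lattice $\G$ is a $\Z^d$-grid. For every lattice $L$ of $Z$ there is an $L$-grid. If $L=J\Z^d$ for a positive integer $J$, there is an $L$-grid that is a $\G$-periodic subset of $\G$.
\end{eg}

\begin{proof}
The first statement is clear. For the second, choose $a\in\G\setminus Z$; it has infinite order modulo $Z$, because $G/Z$ is torsion-free. If $R$ is a set of representatives for the left cosets of $\langle a\rangle Z$ in $\G Z$, then $R\langle a\rangle L$ is an $L$-grid.

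Now let $L=J\Z^d$. The finitely generated nilpotent group $\G/L$ is residually finite, and its subgroup $\Z^d/L$ is finite. Hence $\G$ has a normal subgroup $\G_0$ of finite index with $\G_0\cap Z=L$. Let $x_1,\dots,x_N$ represent the cosets of $\G_0\Z^d$ in $\G$, and put $\Sigma=\bigcup_j\G_0x_j$. For $\gamma\in\G$, the coset $\gamma Z$ meets exactly one of the sets $\G_0x_j$, and meets it in one coset of $L$. Since $\G_0$ is normal, $\Sigma a=\Sigma$ for every $a\in\G_0$, and $\G_0$ is not contained in $Z$.
\end{proof}

The next proof combines the translation congruence argument of \cite{CM1} with Lemma \ref{comparison}. The device of placing intervals side by side appears, for two intervals, in the example of \cite{CM2}.

\begin{prop}\label{sufficient}
Let $\Sigma$ be an $L$-grid and let $\cH$ be an admissible space whose central density satisfies
\begin{equation}\label{packing}
\sum_{k\in L^*}M(\l+k)\le1\qquad\text{for a.e. }\l .
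\end{equation}
Then $\Sigma$ has a sampling space with the same multiplicity function as $\cH$. If equality holds in (\ref{packing}) almost everywhere, this space is a Shannon space.
\end{prop}

\begin{proof}
Let $K=\G Z$, choose $a\in\G\setminus Z$ with $\Sigma a=\Sigma$, and put $A=\langle a\rangle Z$ and $D=\langle a\rangle L$. Then $A\cong\Z\times\R^d$ is an open abelian subgroup of $K$. We identify its dual with $[0,1)\times\R^d$, so that on the Fourier side translation by $a^jz$ is multiplication by $e^{2\pi i(jt+\l\cdot z)}$. The annihilator of $D$ is $\{0\}\times L^*$.

Let $\Omega$ be a fundamental domain for $L^*=\{k_1,k_2,\dots\}$. For $\l\in\Omega$ put $s_j(\l)=\sum_{i\le j}M(\l+k_i)$, with $s_0=0$, and define
$$
U=\bigcup_{j\ge1}\bigl\{(t,\l+k_j):\l\in\Omega,\ s_{j-1}(\l)\le t<s_j(\l)\bigr\}.
$$
The slice of $U$ over a point $\l\in\R^d$ has length $M(\l)$. By (\ref{packing}), up to a null set $U$ is translation congruent modulo $\{0\}\times L^*$ with a subset of $[0,1)\times\Omega$, and with all of it in the case of equality.

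Let $u\in L^2(A)$ have Fourier transform $\mathbf 1_U$, and let $W\subset L^2(A)$ consist of the functions whose Fourier transforms vanish outside $U$. The characters given by the elements of $D$ are periodic modulo $\{0\}\times L^*$ and form an orthogonal basis, with equal norms, of $L^2([0,1)\times\Omega)$. Therefore $\{T_\delta u\}_{\delta\in D}$ is a tight frame for $W$, and an orthogonal basis in the case of equality.

Each left coset of $A$ in $K$ contains a point $\sigma$ of $\Sigma$. Moreover $\sigma D\subset\Sigma$, and $\sigma D$ meets every coset of $Z$ in $\sigma A$ in a coset of $L$. Hence $\Sigma\cap\sigma A=\sigma D$. Let $R\subset\Sigma$ be a set of representatives for $K/A$, and put
$$
\cK=\bigoplus_{\sigma\in R}T_\sigma W\subset L^2(K).
$$
This space is $K$-invariant, since $W$ is $A$-invariant. The system $\{T_\sigma u\}_{\sigma\in\Sigma}$ is a tight frame for $\cK$, and an orthogonal basis in the case of equality. The projection of $L^2(A)$ onto $W$ is $f\mapsto\langle f,T_{(\cdot)}u\rangle$. Translating this formula to the other cosets of $A$ shows that the projection $q$ onto $\cK$ is given by
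\begin{equation}\label{q}
qf(k)=\langle f,T_ku\rangle,\qquad k\in K .
\end{equation}
It follows that $\tau(E_Bq)=\|E_Bu\|^2=\int_BM$ for every Borel set $B$. By Lemma \ref{trace} the projection onto $\cH$ has the same traces. Lemma \ref{comparison}, applied in $L^2(G)\oplus L^2(K)$, gives a unitary map of $\cK$ onto $\cH$ that commutes with $K$. Let $\eta\in\cH$ be the image of $u$. Then $\{T_\sigma\eta\}_{\sigma\in\Sigma}$ is a tight frame, respectively an orthogonal basis, for $\cH$.

It remains to turn $\eta$ into a kernel. By (\ref{q}), $\int_K|\langle f,T_k\eta\rangle|^2\,dk=\|f\|^2$ for all $f\in\cH$. Since $\cH$ is invariant under all of $G$ and $v(K)=1$, we get
$$
\int_G|\langle f,T_x\eta\rangle|^2\,dx=\int_{G/K}\int_K|\langle T_x^{-1}f,T_k\eta\rangle|^2\,dk\,d(xK)=\|f\|^2 .
$$
So $Vf(x)=\langle f,T_x\eta\rangle$ defines an isometry of $\cH$ into $L^2(G)$ that commutes with left translations. Its range has the same multiplicity function as $\cH$. The identity $Vf(x)=\langle Vf,T_xV\eta\rangle$ shows that the kernel of the range is $S=V\eta$. As $T_\sigma S=VT_\sigma\eta$, the range is the required space.
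\end{proof}

Part (a) of the following theorem answers \cite[Problem 1]{O2}: no condition on the Lie algebra is needed beyond the existence of a lattice.

\begin{thm}\label{lattices}
Let $\G$ be any lattice in $G$.

\vspace{.1in}\noindent
(a) $\G$ has a band-limited, multiplicity-free sampling space.

\vspace{.1in}\noindent
(b) If $r>0$, then $\G$ has a band-limited, multiplicity-free Shannon space.

\vspace{.1in}\noindent
(c) If $r=0$, then $\G$ has a Shannon space with multiplicity function $m$ if and only if
\begin{equation}\label{lattice tiling}
\sum_{k\in\Z^d}m(\l+k)\,|P(\l+k)|=1\qquad\text{for a.e. }\l .
\end{equation}
\end{thm}

\begin{proof}
For (a), let $m$ be the indicator function of a small ball about the origin of $\R^d\times\R^r$. Then $M\le1$ and $M$ is supported in a unit cube, so Proposition \ref{sufficient} applies. Part (c) follows from Propositions \ref{necessary} and \ref{sufficient}.

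To prove (b), let $\l_0\in[0,1]^d$. Since $P\ne0$, there is $k\in\Z^d$ for which the polynomial $P(\l_0+k,\cdot)$ is nonzero. For large $\rho$ we then have $\int_{|w|\le\rho}|P(\l+k,w)|\,dw>1$ for all $\l$ near $\l_0$. By compactness there are bounded Borel functions $k(\l)\in\Z^d$ and $\rho(\l)>0$ on $[0,1)^d$ with
$$
\int_{|w|\le\rho(\l)}|P(\l+k(\l),w)|\,dw=1 .
$$
Let $m$ be the indicator function of $\{(\l+k(\l),w):\l\in[0,1)^d,\ |w|\le\rho(\l)\}$. Then equality holds in (\ref{packing}) with $L=\Z^d$.
\end{proof}

\section{A sign condition for the Pfaffian and periodic sampling sets}\label{sign}

In view of Theorem \ref{lattices}(b), we assume from now on that $r=0$. By the results of Section \ref{tilings}, we must decide when the equation
\begin{equation}\label{main eq}
\sum_{k\in\L}m(\l+k)\,|P(\l+k)|=c\qquad\text{for a.e. }\l
\end{equation}
holds for a lattice $\L\subset\R^d$, a constant $c>0$, and a measurable function $m:\R^d\to\{0,1,2,\dots\}$. Let $\cD$ be the real span of the derivatives $\partial^\alpha P$ with $|\alpha|\ge1$. It contains the constants, and it contains the homogeneous components of each of its elements.

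\begin{definition}
We say that $P$ is balanced if there is no nonzero $Q\in\cD$ with $QP\ge0$ on $\R^d$. We say that $P$ is null modulo a lattice $\L$ if $\inf_{k\in\L}|P(\l+k)|=0$ for a.e. $\l$.
\end{definition}

Being balanced is unaffected by linear substitutions and constant factors, so it is a property of $G$ alone.

\begin{eg}\label{balanced examples}
If $P$ has $n$ simple zeros on some real line, then $P$ is balanced. This covers products of pairwise non-proportional real linear forms, indefinite quadratic forms, and the determinant and Pfaffian of a generic square or skew-symmetric matrix. If $P$ does not change sign, or is a constant multiple of $\l_1^n$ with $n\ge2$, or equals $\l_1(\l_1^2+\l_2^2)$, then $P$ is not balanced.
\end{eg}

\begin{proof}
In the first case $P$ changes sign $n$ times on every nearby parallel line. If $QP\ge0$, then $Q$ vanishes at each of these sign changes. Since $\deg Q<n$, it vanishes on all these lines, so $Q=0$. In the other cases take for $Q$ a suitable multiple of $1$, of $\l_1^{n-2}$, and of $\partial_2^2P=2\l_1$, respectively.
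\end{proof}

\begin{lemma}\label{finite}
Suppose that (\ref{main eq}) holds, and let $Y$ be the set of $\l$ at which the sum has finitely many nonzero terms. Then for a.e. $\l\in Y$ the integers $c_k=m(\l+k)\sgn P(\l+k)$ satisfy
\begin{equation}\label{identity}
\sum_{k\in\L}c_kP(y+k)=c\qquad\text{for all }y\in\R^d .
\end{equation}
If $Y$ has positive measure, then $P$ is balanced.
\end{lemma}

\begin{proof}
There are countably many finitely supported integer sequences $(c_k)$. For each of them, the polynomial $\sum c_kP(y+k)-c$ either is zero or vanishes only on a null set. Discard these null sets, the points at which (\ref{main eq}) fails, and the points at which some $P(\l+k)$ vanishes. Then (\ref{identity}) holds at every remaining $\l\in Y$.

Suppose that $Y$ has positive measure and that $QP\ge0$ for some nonzero $Q\in\cD$. Choose such a point $\l$ with $Q(\l+k)\ne0$ for all $k$. Differentiating (\ref{identity}) and putting $y=\l$ gives
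$$
0=\sum_kc_kQ(\l+k)=\sum_km(\l+k)\,|Q(\l+k)| .
$$
Hence all $m(\l+k)$ vanish, which contradicts $c>0$.
\end{proof}

The converse rests on a separation argument of the kind used in Gordan's theorem of the alternative.

\begin{prop}\label{balanced tiles}
If $P$ is balanced, then there is a positive integer $J$ such that (\ref{main eq}) holds with $\L=J^{-1}\Z^d$, $c=1$, and a bounded function $m$ of bounded support.
\end{prop}

\begin{proof}
Fix any $\l_0\in\R^d$. For $k\in\Z^d$ put $\epsilon_k=\sgn P(\l_0+k)\in\{-1,0,1\}$, and define $v_k\in\cD^*$ by $v_k(Q)=\epsilon_kQ(k)$. We claim that the convex cone generated by the $v_k$ is all of $\cD^*$.

If it is not, it lies in a closed half-space, so there is a nonzero $Q\in\cD$ with $Q(k)P(\l_0+k)\ge0$ for all $k\in\Z^d$. Let $Q_0\in\cD$ be the homogeneous component of $Q$ of highest degree. Replacing $k$ by $tk$ and letting the integer $t$ tend to infinity, we get $Q_0(k)P(k)\ge0$ on $\Z^d$. By homogeneity and continuity $Q_0P\ge0$ on $\R^d$. This contradicts the hypothesis and proves the claim.

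Since $P\ne0$, there is $k_0$ with $\epsilon_{k_0}\ne0$. Writing $-v_{k_0}$ as an element of the cone, we obtain a relation
$$
\sum_{k\in I}\mu_kv_k=0,
$$
where $I$ is finite and nonempty, and $\mu_k>0$ and $\epsilon_k\neq0$ for $k\in I$. This relation is the system of linear equations $\sum_{k\in I}\mu_k\epsilon_k\,\partial^\alpha P(k)=0$, $|\alpha|\ge1$, whose coefficients are rational. Its rational solutions are dense among its real solutions, so we may assume that the $\mu_k$ are positive integers.

All derivatives of positive order of the polynomial
$$
y\mapsto\sum_{k\in I}\mu_k\epsilon_kP(y+k)
$$
vanish at the origin, so it is constant. The constant is rational, as one sees at $y=0$, and positive, as one sees at $y=\l_0$. After multiplying the $\mu_k$ by an integer we may assume that it is an integer. For $k\in I$ the sign of $P(\l+k)$ equals $\epsilon_k$ when $\l$ is near $\l_0$. Hence $\sum_{k\in I}\mu_k|P(\l+k)|$ is equal to one and the same positive integer on a neighborhood of $\l_0$.

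Cover $[0,1]^d$ by finitely many such neighborhoods. Let $J$ be a common multiple of the corresponding integers, and rescale each relation so that its integer is $J$. Partition $[0,1)^d$ into Borel sets subordinate to the cover. For $\l$ in one of these sets, use the relation belonging to it to define $m_0(\l+k)=\mu_k$ for $k\in I$ and $m_0(\l+k)=0$ for all other $k\in\Z^d$. Then $m_0$ is bounded, has bounded support, and
$$
\sum_{k\in\Z^d}m_0(\l+k)\,|P(\l+k)|=J
$$
for all $\l$. Since $P$ is homogeneous of degree $n$, the function $m(\l)=J^{n-1}m_0(J\l)$ has the required properties.
\end{proof}

We turn to solutions with infinitely many terms.

\begin{lemma}\label{greedy}
If $P$ is null modulo $\L$, then (\ref{main eq}) has a solution with $c=1$.
\end{lemma}

\begin{proof}
Enumerate $\L=\{k_1,k_2,\dots\}$. For a.e. $\l$ in a fundamental domain, the numbers $p_j=|P(\l+k_j)|$ are positive and have infimum zero. Starting with $\rho_0=1$, define
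$$
m(\l+k_j)=\lfloor\rho_{j-1}/p_j\rfloor,\qquad \rho_j=\rho_{j-1}-m(\l+k_j)p_j .
$$
These are measurable functions of $\l$. The sequence $\rho_j$ is nonincreasing and $0\le\rho_j<p_j$, so it tends to zero.
\end{proof}

The second moment argument in the next proof is standard in the geometry of numbers; compare \cite{A}.

\begin{lemma}\label{random}
If $\{|P|\le1\}$ has infinite measure, then $P$ is null modulo almost every lattice of covolume one.
\end{lemma}

\begin{proof}
The hypothesis forces $d\ge2$. Choose $\L$ according to the invariant probability measure on lattices of covolume one, and then choose $\l$ uniformly in $\R^d/\L$. For a bounded Borel set $B$ of positive measure, let $N_B$ be the number of points of $\l+\L$ in $B$. For fixed $\L$, the mean of $N_B$ is $|B|$ and the mean of $N_B^2$ is $\sum_{k\in\L}|B\cap(B-k)|$. Siegel's theorem \cite{S} states that the mean of $\sum_{k\in\L\setminus\{0\}}h(k)$ is $\int h$, for continuous $h$ of compact support. Taking $h(k)=|B\cap(B-k)|$, we find that $N_B$ has variance $|B|$. So the probability that $N_B=0$ is at most $1/|B|$.

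It follows that $\l+\L$ almost surely meets any given Borel set of infinite measure. By homogeneity each of the sets $\{|P|\le1/j\}$, $j\ge 1$, has infinite measure, and Fubini's theorem completes the proof.
\end{proof}

Before combining these results, we apply them to $\G$ itself. By Theorem \ref{lattices}(c) and Lemma \ref{greedy}, $\G$ has a Shannon space if $P$ is null modulo $\Z^d$. If $P$ is neither null modulo $\Z^d$ nor balanced, then $\G$ has none. Indeed, the sum (\ref{lattice tiling}) has finitely many nonzero terms wherever $\inf_k|P(\l+k)|>0$, so Lemma \ref{finite} applies.

A familiar argument from the theory of inhomogeneous minima gives null polynomials. Suppose that $|P|$ is invariant under a subgroup of $GL_d(\Z)$ that acts ergodically on $\R^d/\Z^d$, which means that no nontrivial character has a finite orbit. Then $\inf_k|P(\l+k)|$ is almost everywhere constant. It is arbitrarily small near $\l=0$, so $P$ is null modulo $\Z^d$.

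\begin{prop}\label{small}
Suppose that $r=0$ and $\dim G/Z\le4$. Then the following are equivalent.

\vspace{.1in}\noindent
(i) $\G$ has a Shannon space.

\vspace{.1in}\noindent
(ii) Either $P$ is an indefinite quadratic form that is irreducible over $\Q$, or $P$ equals $\l_1$ or $\l_1\l_2$ after a substitution from $GL_d(\Z)$.
\end{prop}

\begin{proof}
Here $n\le2$. As $P$ is homogeneous and takes integer values on $\Z^d$, its coefficients are integers. If $n=2$, the radical of $P$ is a rational subspace, and $\Z^d$ projects onto a lattice in the quotient by it. In deciding whether $P$ is null we may therefore assume that $P$ is nondegenerate.

A semidefinite quadratic form is then not null, and it is not balanced, so (i) fails. Suppose that $P$ is indefinite and irreducible over $\Q$. If it has rank two, Pell's equation provides a hyperbolic element of $SO(P,\Z)$, which acts ergodically. If it has rank at least three, then $SO(P,\Z)$ is a lattice in $SO(P,\R)$ by the theorem of Borel and Harish-Chandra. By the Borel density theorem, a character fixed by a subgroup of finite index is fixed, as a vector, by the identity component of $SO(P,\R)$, and so is trivial (see \cite{Mo} for both theorems). In either case $P$ is null and (i) holds.

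In the remaining cases $P=\ell_1\cdots\ell_n$, where the $\ell_i$ are linearly independent linear forms with integer coefficients. Put $\ell=(\ell_1,\dots,\ell_n)$; then (ii) says that $\ell(\Z^d)=\Z^n$. If this holds, we may assume that $P=\l_1\cdots\l_n$, and the indicator function of $[-1,1)^n\times[0,1)^{d-n}$ solves (\ref{lattice tiling}).

Conversely, suppose that (\ref{lattice tiling}) has a solution. Choose $0<\epsilon<1/2$ so small that $b=(1/2-\epsilon)^n$ satisfies $(2^n+2)b>1$, and consider the open set of $\l$ with $|\ell_i(\l)-1/2|<\epsilon$ for all $i$. There $|P(\l+k)|\ge b$ for all $k$, and $|P(\l+k)|\ge3b$ unless $\ell(k)\in\{0,-1\}^n$. By Lemma \ref{finite}, at some such $\l$ we have
$$
\sum_kc_k\prod_{i=1}^n\bigl(t_i+\ell_i(k)\bigr)=1\quad(t\in\R^n),\qquad\sum_k|c_k|\,|P(\l+k)|=1 .
$$
Take $t\in\{0,1\}^n$ and reduce the first identity modulo $2$. This shows that each of the $2^n$ classes of $\Z^n$ modulo $2$ contains a point $\ell(k)$ with $c_k\ne0$. Choose one such point in each class. If one of them were outside $\{0,-1\}^n$, the second sum would be at least $(2^n+2)b>1$. So $\ell(\Z^d)$ contains $\{0,-1\}^n$ and equals $\Z^n$.
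\end{proof}

If $\dim G\le6$, then $r>0$ or $\dim G/Z\le4$. Theorem \ref{lattices}(b) and Proposition \ref{small} therefore decide the question for all lattices in these dimensions. The next example shows that in higher dimensions too the answer depends on arithmetic.

\begin{eg}\label{fields}
Let $\mathbb F$ be a number field with ring of integers $\mathcal O$. Let $\G=\mathcal O^s\times\mathcal O^s\times\mathcal O$ be the Heisenberg group over $\mathcal O$, a lattice in the Heisenberg group over $\mathbb F\otimes\R$. Then $\G$ has a Shannon space if and only if either $\mathcal O$ has infinitely many units, or $\mathbb F=\Q$ and $s=1$.
\end{eg}

\begin{proof}
The trace form identifies the dual of the center with $\mathbb F\otimes\R$, and the dual of $\G\cap Z$ with a fractional ideal. Then $P$ is a constant multiple of the $s$th power of the norm. Multiplication by a unit of infinite order preserves $|P|$ and the ideal. It acts ergodically on the quotient torus, because none of its eigenvalues is a root of unity. So $P$ is null if there are infinitely many units.

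Otherwise $\mathbb F$ is $\Q$ or imaginary quadratic, and $|P|$ is a power of a Euclidean norm, which is not null. By Example \ref{balanced examples}, $P$ is then balanced only if $\mathbb F=\Q$ and $s=1$. In that case $P=\pm\l$, and Proposition \ref{small} applies.
\end{proof}

Once periodic sets are allowed in place of lattices, the band-limited problem no longer depends on arithmetic.

\begin{thm}\label{bandlimited}
Suppose that $r=0$, and let $\G$ be any lattice in $G$. Then the following are equivalent.

\vspace{.1in}\noindent
(i) $P$ is balanced.

\vspace{.1in}\noindent
(ii) Some $\G$-periodic subset of $\G$ has a band-limited Shannon space.

\vspace{.1in}\noindent
(iii) Some centrally periodic subset of $G$ has a band-limited Shannon space.

\vspace{.1in}\noindent
(iv) Some periodic subset of $G$ is complete interpolating for a band-limited admissible space.
\end{thm}

\begin{proof}
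Assume (i), and take $J$ and $m$ from Proposition \ref{balanced tiles}. By Example \ref{grids} there is a $J\Z^d$-grid that is a $\G$-periodic subset of $\G$. By Proposition \ref{sufficient} it has a Shannon space with multiplicity function $m$, which proves (ii). Clearly (ii) implies (iii) and (iv). If (iii) or (iv) holds, then Proposition \ref{necessary} gives a solution of (\ref{main eq}) with bounded support. All the sums are then finite, and (i) follows from Lemma \ref{finite}.
\end{proof}

\begin{thm}\label{general}
Suppose that $r=0$.

\vspace{.1in}\noindent
(a) Some $\G$-periodic set has a Shannon space if and only if $P$ is balanced or null modulo $\Z^d$. The same condition is necessary and sufficient for some $\G$-periodic set to be complete interpolating for an admissible space.

\vspace{.1in}\noindent
(b) Some centrally periodic set has a Shannon space if and only if $P$ is balanced or $\{\l\in\R^d:|P(\l)|\le1\}$ has infinite measure.
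\end{thm}

\begin{proof}
If $P$ is balanced, Theorem \ref{bandlimited} gives the required sets. If $P$ is null modulo $\Z^d$, we have seen that $\G$ itself has a Shannon space. If $\{|P|\le1\}$ has infinite measure, then Lemmas \ref{random} and \ref{greedy} give a lattice $\L$ and a solution of (\ref{main eq}) with $c=1$. By Example \ref{grids} there is a $\L^*$-grid, and by Proposition \ref{sufficient} it has a Shannon space.

For necessity in (a), suppose that a $\G$-periodic set is complete interpolating for an admissible space and that $P$ is not null modulo $\Z^d$. Proposition \ref{necessary} gives a solution of (\ref{main eq}) with $\L\subset J^{-1}\Z^d$ for some positive integer $J$. By homogeneity,
$$
\inf_{k\in\L}|P(\l+k)|\ge J^{-n}\inf_{k\in\Z^d}|P(J\l+k)|,
$$
and the right side is positive on a set of positive measure. At almost every point of this set the sum (\ref{main eq}) has finitely many nonzero terms. So $P$ is balanced by Lemma \ref{finite}.

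For necessity in (b), Proposition \ref{necessary} again gives a solution of (\ref{main eq}). Suppose that $\{|P|\le1\}$ has finite measure. Then so does $\{|P|\le c\}$, and almost every coset $\l+\L$ meets this set in finitely many points. Only these points can contribute to (\ref{main eq}), so $P$ is balanced by Lemma \ref{finite}.
\end{proof}

The three conditions in Theorems \ref{bandlimited} and \ref{general} are different. Let $H$ be the Heisenberg group of dimension five. On $H\times H$ the Pfaffian is not balanced, but the Heisenberg lattice over $\Z[\sqrt2]$ has a Shannon space by Example \ref{fields}. On $H\times\R$ the Pfaffian of every lattice is a multiple of the square of a rational linear form in two variables. So this group has a centrally periodic set with a Shannon space, but no periodic one.

Our last statement applies to the Heisenberg groups of dimension greater than three, to all other groups of Heisenberg type of dimension greater than three, and to every group with $r=0$ and one-dimensional center, of any step.

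\begin{cor}
Suppose that $r=0$, that $P(\l)\ne0$ for all $\l\ne0$, and that $G$ is not the three-dimensional Heisenberg group. Then no centrally periodic subset of $G$ has a Shannon space, and no periodic subset is complete interpolating for an admissible space.
\end{cor}

\begin{proof}
If $d\ge2$, then $\R^d\setminus\{0\}$ is connected and $P$ does not change sign. If $d=1$, then $P$ is a multiple of $\l^n$, and $n\ge2$ since $\dim G>3$. In both cases $P$ is not balanced, by Example \ref{balanced examples}. The sets $\{|P|\le c\}$ are bounded, so any solution of (\ref{main eq}) would have finitely many nonzero terms at almost every point. By Lemma \ref{finite} there is no solution, and Proposition \ref{necessary} gives both assertions.
\end{proof}

\end{document}
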